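# Scaling and squaring for the matrix exponential is not stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moler and Van Loan left open in 1978 whether scaling and squaring, the standard method for computing the matrix exponential, is numerically stable. We prove that it is not. For every $n\ge2$ we construct open sets of real $n\times n$ matrices whose condition number $\kappa$ is asymptotically the smallest that their norm permits, and on which the relative error is of order $\kappa^{3(n-1)}u$ instead of $\kappa u$. This holds for worst-case rounding errors and, for small unit roundoff $u$, for the actual errors of round-to-nearest arithmetic on most inputs. The exponent is optimal among matrices of bounded spectral radius. Neither correctly rounded matrix products nor a preliminary Schur decomposition restores stability.

## 1. Introduction

The exponential of a matrix $A\in\mathbb R^{n\times n}$ is usually computed from the identity
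$$e^A=\big(e^{A/2^s}\big)^{2^s}.$$
One picks $s$ so that $A/2^s$ has moderate norm, replaces its exponential by a Taylor or Padé approximant, and squares the result $s$ times [2, 10, 16]. This is *scaling and squaring*, the method behind MATLAB's `expm`.

The accuracy one can ask for is determined by the derivative and the condition number of the exponential,
$$L_A(E)=\int_0^1e^{(1-t)A}Ee^{tA}\,dt,\qquad \kappa(A)=\frac{\|L_A\|\,\|A\|}{\|e^A\|}.\tag{1.1}$$
Since $L_A(I)=e^A$, we always have $\kappa(A)\ge\|A\|$. Normal matrices attain this minimum [15]. Let $u$ be the unit roundoff and $\widehat X$ the computed exponential, and put
$$\operatorname{err}(A)=\|\widehat X-e^A\|/\|e^A\|.$$
A *forward stable* algorithm satisfies $\operatorname{err}(A)\le C_n\kappa(A)u$ whenever $\|A\|\ge1$ and $u$ is small.

The truncation error of scaling and squaring is well understood. The difficulty lies in the rounding errors of the squarings, because of the *hump*: $\|e^{A/2}\|^2$ can be far larger than $\|e^A\|$. Moler and Van Loan [12] left open whether the resulting failures reflect the sensitivity of the problem or a defect of the method. The question is taken up again in [10] and [11, Section 10.3]. Stability is known for normal and for essentially nonnegative matrices; see [3, 8, 11]. Large errors have been observed for orthogonally transformed triangular matrices [2] and other highly nonnormal inputs [14], and a Schur decomposition is sometimes used as a remedy [1]. We know of no earlier proof of instability. Our main result is the following.

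**Theorem 1.1.** *Let $n\ge2$. There are open sets of real $n\times n$ matrices, of arbitrarily large norm and with $\kappa(A)=\|A\|+O(1)$, on which every scaling and squaring algorithm has a relative error of order at least $\kappa(A)^{3(n-1)}u$.*

The class of algorithms is specified in Definition 5.1, and the precise statement is Theorem 6.1. We prove it in two senses. In the standard model of floating-point arithmetic, admissible rounding errors produce an error of this size at every input in the set. In binary round-to-nearest arithmetic of sufficiently high precision, such an error actually occurs at all but an arbitrarily small fraction of the inputs. In particular, no bound $C_n\kappa(A)^au$ holds with $a$ independent of $n$.

The strategy comes from the work of Beltrán, Breiding and Vannieuwenhoven on pencil-based tensor decomposition [4]; see also [5, 13]. They identify an intermediate problem that every algorithm in a class must solve, and construct a perfectly conditioned input near which that problem is arbitrarily ill conditioned. Our intermediate problem is the passage from $e^{A/8}$ to $e^A$.

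The main obstacle is to find the input. Normal matrices are perfectly conditioned but have no hump, while (1.1) suggests that a hump makes $L_A$ large. The integral can cancel, however. Let $\omega\approx4.4934$ solve $\tan\omega=\omega$, and consider
$$T=\begin{bmatrix}0&M\\-\omega^2/M&0\end{bmatrix},\qquad e^{tT}=\cos(\omega t)I+\frac{\sin(\omega t)}{\omega}T.$$
A change of $\delta$ in the lower left entry moves $\omega^2$ by $M\delta$, so it typically moves $e^{tT}$ by an amount of order $M^2\delta$. At $t=1$ this effect disappears, because $\sin(\omega)/\omega$ is stationary. The same can be arranged in every dimension.

**Theorem 1.2.** *For every $n\ge2$ there are real $n\times n$ matrices $T_M$, with spectrum independent of $M$, such that as $M\to\infty$,*
$$\|T_M\|=M+O(1),\qquad\kappa(T_M)=M+O(1),\qquad\frac{\|e^{T_M/2}\|^2}{\|e^{T_M}\|}\asymp M^{n-1}.$$

Our last result shows that the exponent in Theorem 1.1 is optimal among matrices of bounded spectral radius, a class that contains our examples. In general it is optimal up to a factor $4/3$.

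**Theorem 1.3.** *For $\|A\|\ge1$, every scaling and squaring algorithm satisfies*
$$\operatorname{err}(A)\le C\|A\|^{4(n-1)}u+O(u^2).$$
*If the spectral radius of $A$ is at most $R$, then*
$$\operatorname{err}(A)\le C_R\|A\|^{3n-4}\kappa(A)\,u+O(u^2).$$
*The constants $C$ and $C_R$ do not depend on $A$; the $O(u^2)$ terms may.*

**Outline.** Section 2 collects background material. Theorem 1.2 supplies the inputs for everything else, so we prove it first, in Section 3. Section 4 determines the limiting distribution of the rounding errors in repeated squaring. We define the algorithms in Section 5 and prove their instability in Section 6. Theorem 1.3 is proved in Section 7, and Section 8 concludes. Three technical proofs are deferred to the appendix.

**Notation.** Throughout, $m=n-1$. The norm $\|\cdot\|$ is the spectral norm, or the operator norm induced by it. The standard basis vectors are $\mathbf e_i$, and $J=\sum_{i<n}\mathbf e_i\mathbf e_{i+1}^T$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Here $C$ depends only on $n$, on the parameter $K$ of the algorithm and, where it occurs, on $R$.

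## 2. Preliminaries

### 2.1. Matrix functions

Let $\varphi$ be analytic on a closed disc containing the spectrum of $A$ in its interior. The derivative of $X\mapsto\varphi(X)$ at $A$ is
$$E\mapsto\frac1{2\pi i}\oint\varphi(\xi)\,(\xi I-A)^{-1}E\,(\xi I-A)^{-1}d\xi;\tag{2.1}$$
see [11, Chapter 3]. If $\alpha$ is the largest real part of an eigenvalue of $A$, the Schur form bound of [15] gives
$$\|e^{tA}\|\le e^{\alpha t}\sum_{k=0}^{m}\frac{(2t\|A\|)^k}{k!},\qquad t\ge0.\tag{2.2}$$

### 2.2. Floating-point arithmetic

In the *standard model* [9], each rounding multiplies a value by $1+\delta$, and every choice of the numbers $\delta\in[-u,u]$ is admissible.

In *round-to-nearest arithmetic*, $u=2^{-d}$ and the floating-point numbers have $d$ binary digits and unbounded exponents. If $h$ is a power of two and $h/2<|x|<h$, then $\operatorname{fl}(x)$ is the multiple of $hu$ nearest to $x$. Ties go to the even multiple.

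An inner product $\sum_jx_jy_j$ is evaluated by a *summation scheme*. This is a binary tree whose leaves are the exact products and whose other nodes are additions, together with a set of nodes at which the value is rounded. The root is always rounded. The scheme is *conventional* if at least one leaf is rounded. This covers every order of summation, with or without fused multiply-add operations. With any schemes, the computed square of a matrix $Y$ has an error $\lesssim u\|Y\|^2$.

## 3. Perfectly conditioned matrices with a large hump

The derivative of a function at a matrix with $n$ distinct eigenvalues depends on $2n$ Hermite interpolation data. One therefore expects $L_A$ to behave like the derivative of a polynomial of degree $2n-1$. We choose the eigenvalues so that degree $n$ suffices. The next lemma is proved in the appendix.

**Lemma 3.1.** *For every $n\ge2$ there are real polynomials $p$ and $f$ of degree $n$, where $p$ is monic with distinct roots $\lambda_1,\dots,\lambda_n$, such that*

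1. *$f(\lambda_j)=f'(\lambda_j)=e^{\lambda_j}$ for all $j$;*
2. *$\gamma(t):=\sum_je^{t\lambda_j}/p'(\lambda_j)$ is positive for $t\in\{\frac18,\frac14,\frac12,1\}$;*
3. *the leading coefficient of $f'$ is $\gamma(1)$.*

We fix such $p$ and $f=\sum_kf_kz^k$.

**Lemma 3.2.** *If $A$ is a real square matrix of any size with $p(A)=0$, then*
$$\|L_A\|\le\sum_{k=1}^nk|f_k|\,\|A\|^{k-1}.$$

*Proof.* By Lemma 3.1(1), $e^z-f(z)=p(z)^2g(z)$ with $g$ entire. Hence
$$e^X-f(X)=p(X)g(X)p(X)=O(\|X-A\|^2)\quad\text{as }X\to A.$$
So $L_A$ is the derivative of $f$ at $A$. The derivative of $X\mapsto X^k$ at $A$ has norm at most $k\|A\|^{k-1}$. ∎

*Proof of Theorem 1.2.* Let $B$ be the real tridiagonal, block upper triangular matrix with ones on the whole superdiagonal and the following diagonal blocks: $[\lambda]$ for each real root $\lambda$ of $p$, and $\left[\begin{smallmatrix}a&1\\-b^2&a\end{smallmatrix}\right]$ for each pair of roots $a\pm ib$. Its characteristic polynomial is $p$. By Cramer's rule, the $(1,n)$ entry of $(zI-B)^{-1}$ is $1/p(z)$. Hence the $(1,n)$ entry of $e^{tB}$ is $\gamma(t)$.

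Put
$$V=\operatorname{diag}(M^m,\dots,M,1),\qquad T_M=VBV^{-1}.$$
Conjugation by $V$ multiplies the $(i,j)$ entry by $M^{j-i}$. Therefore $T_M=MJ+O(1)$ and, uniformly for $0\le t\le1$,
$$e^{tT_M}=M^m\big(\gamma(t)\,\mathbf e_1\mathbf e_n^T+O(1/M)\big).\tag{3.1}$$
This gives the first and third assertions. Since $p(T_M)=0$, Lemmata 3.1(3) and 3.2 yield
$$\|L_{T_M}\|\le\gamma(1)M^m\big(1+O(1/M)\big).\tag{3.2}$$
Comparison with (3.1) at $t=1$ shows that $\|T_M\|\le\kappa(T_M)\le M+O(1)$. ∎

## 4. The distribution of the rounding errors

In round-to-nearest arithmetic the errors are determined by the input, so a lower bound must rule out that they cancel. We show that for a random input they become independent as $u\to0$. Diamond and Vladimirov [7] proved results of this kind for dynamical systems discretized on a uniform grid. We need a version for the individual operations in a floating-point matrix product.

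Let $X$ be a random $n\times n$ matrix with a density. Fix $s\ge1$ and a conventional summation scheme for each entry in each of $s$ squarings. Let $\widehat X_0=\operatorname{fl}(X)$, and let $\widehat X_{k+1}$ be the computed square of $\widehat X_k$. Write $X_k=X^{2^k}$, and let $\mathcal D_k$ be the derivative of $Y\mapsto Y^{2^{s-k-1}}$ at $X_{k+1}$.

**Proposition 4.1.** *Suppose that for some $0\le k<s$ and $a,b>0$, almost surely*
$$\min_j|(X_k)_{1j}(X_k)_{j2}|\ge a\quad\text{and}\quad\|\mathcal D_k(\mathbf e_1\mathbf e_2^T)\|\ge b.$$
*Then for every $\tau>0$,*
$$\limsup_{u\to0}\ \mathrm P\Big[\big\|\widehat X_s-\widehat X_0^{\,2^s}\big\|\le\tau u\Big]\le\frac{2\tau}{ab}.$$

### 4.1. Rounding errors as functions on a torus

Each quantity that gets rounded has an exact counterpart. This is either an entry of $X$ or a sum of some of the products forming an entry of some $X_k^2$. It is a nonconstant polynomial in $X$. Outside a closed null set, the modulus of each of these polynomials is neither zero nor a power of two.

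The complement of this null set is a countable union of closed cubes with disjoint interiors. By dominated convergence, it suffices to prove Proposition 4.1 conditionally on each cube of positive probability. We thus assume that $X$ takes values in one cube.

The modulus of each exact counterpart now stays in a compact subset of an interval $(h/2,h)$, where $h$ is a power of two attached to that rounding. For small $u$, the modulus of the computed quantity also lies in $(h/2,h)$. After division by $u$, the rounding is therefore to the nearest multiple of $h$. This operation commutes with translation by $\Lambda:=2\max h$.

Let $\pi(Y)$ be the vector of the *distinct* monomials $y_{ij}y_{jl}$. Define the phases
$$\rho_{-1}=X/u\bmod\Lambda,\qquad\rho_k=\pi(\widehat X_k)/u\bmod\Lambda\quad(0\le k<s),$$
which lie in powers of the circle $\mathbb R/\Lambda\mathbb Z$. By translation invariance,
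$$\widehat X_0-X=u\,\Gamma_{-1}(\rho_{-1}),\qquad\widehat X_{k+1}-\widehat X_k^2=u\,\Gamma_k(\rho_k),\tag{4.1}$$
where the $\Gamma_k$ are bounded matrix-valued functions that do not depend on $u$.

These functions are continuous almost everywhere. Indeed, let $h_0=\min h$. Each rounding acts on a sum of some coordinates of $\rho_k$ and some previously rounded values, and the latter are multiples of $h_0$. Suppose that no nonempty sum of distinct coordinates is a multiple of $h_0/2$. Then all rounded values are locally constant, by induction along the tree.

The following lemma is proved in the appendix.

**Lemma 4.2.** *As $u\to0$, the vector $(X,\rho_{-1},\dots,\rho_{s-1})$ converges in distribution to $(X,U_{-1},\dots,U_{s-1})$, where all components are independent and each $U_k$ is uniform on its torus.*

### 4.2. Proof of Proposition 4.1

By (4.1), uniformly on the cube,
$$\frac{\widehat X_s-\widehat X_0^{\,2^s}}u=\sum_{l=0}^{s-1}\mathcal D_l\big(\Gamma_l(\rho_l)\big)+O(u).$$
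By Lemma 4.2 and the mapping theorem [6], this converges in distribution to $Z=\sum_l\mathcal D_l(\Gamma_l(U_l))$.

Consider the scheme for the entry $(1,2)$ of the square of $\widehat X_k$. It rounds some product $y_{1j}y_{j2}$, with a parameter $h\ge a$. Let $\xi$ be the corresponding coordinate of $U_k$. This monomial occurs in no other entry, because $y_{ij}y_{jl}$ can be read as a path of length two in a second way only if $i=l$.

Condition on $X$, on all other coordinates of the $U_l$, and on the multiple of $h$ nearest to $\xi$. Then $\xi$ is uniform on an interval of length $h$, and the computed sum is constant on this interval. Hence
$$Z=Z_0-\xi\,\mathcal D_k(\mathbf e_1\mathbf e_2^T)$$
with $Z_0$ fixed. The values of $\xi$ for which $\|Z\|\le\tau$ form a set of diameter at most $2\tau/b$. So $\mathrm P[\|Z\|\le\tau]\le2\tau/(ab)$. The portmanteau theorem for closed sets [6] finishes the proof. ∎

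## 5. Scaling and squaring algorithms

Implementations differ in the approximant, in how it is evaluated, and in the rule for choosing $s$. The next definition leaves these choices open.

**Definition 5.1 (Scaling and squaring algorithm).** A scaling and squaring algorithm with parameter $K\ge2$ performs the following steps on an input $A$ with $\|A\|\ge1$.

- **S1.** Choose an integer $s\ge0$ with $K^{-1}\le\|A\|/2^s\le K$.
- **S2.** Produce, by any means, a matrix $\widehat X_0$ in the working precision with $\|\widehat X_0-e^{A/2^s}\|\le Ku$.
- **S3.** For $k=0,\dots,s-1$, compute the square $\widehat X_{k+1}$ of $\widehat X_k$ by conventional summation schemes. The schemes depend only on $s$, $k$ and the entry.
- **S4.** Return $\widehat X=\widehat X_s$.

Step S2 asks for the accuracy that Taylor and Padé approximants are designed to deliver on matrices of bounded norm. It also allows an oracle that returns the correctly rounded value of $e^{A/2^s}$.

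*Remark 5.2.* Step S1 describes the norm-based rules of [10, 16]. The lower bounds need S1 and S2 only on the inputs constructed below. This matters for the rule of [2], which may start from a smaller $s$ when $A$ is nonnormal. That rule then increases $s$ until a bound involving a fixed power of the entrywise modulus $|A/2^s|$ is met. All entries of the matrices in Theorem 6.1 have modulus $\asymp\|A\|$, so S1 holds for them.

## 6. Scaling and squaring algorithms are unstable

Here is the precise form of Theorem 1.1. From now on $M$ is a power of two.

**Theorem 6.1.** *Let $n\ge2$. There are open balls $\mathcal O_M\subset\mathbb R^{n\times n}$ on which, as $M\to\infty$, the spectral radius is $O(1)$ and both $\|A\|$ and $\kappa(A)$ equal $M+O(1)$. For every $K\ge2$ and $\eta>0$ there are $c,M_0>0$ such that the following holds for all $M\ge M_0$ and every scaling and squaring algorithm with parameter $K$.*

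1. *In the standard model, for all $A\in\mathcal O_M$ and $u\le cM^{-n}$, there are admissible rounding errors for which*
$$\operatorname{err}(A)\ge c\,\kappa(A)^{3(n-1)}u.\tag{6.1}$$
2. *In round-to-nearest arithmetic with $u\le u_0(n,K,\eta,M)$, inequality (6.1) holds for at least a fraction $1-\eta$ of the floating-point matrices in $\mathcal O_M$.*

### 6.1. Constructing a bad matrix

The entries of $e^{tT_M}$ are graded, so its square is computed without harmful cancellation. As in the experiments of [2], we hide the grading by an orthogonal similarity. Choose $Q\in SO(n)$ such that none of the matrices
$$QJQ^T,\qquad N:=Q\mathbf e_1\mathbf e_n^TQ^T,\qquad Qe^{2^jJ}Q^T\quad(j\in\mathbb Z)\tag{6.2}$$
has a zero entry.

Almost every $Q$ will do. An entry of $QYQ^T$ is an analytic function on the connected manifold $SO(n)$. It vanishes identically only if $Y$ is scalar, for an off-diagonal entry, or skew-symmetric, for a diagonal entry. Neither case occurs in (6.2).

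Set $A_M=QT_MQ^T$. Let $\mathcal O_M$ and $\mathcal O'_M$ be the open balls about $A_M$ with radii $M^{-2n}$ and $2M^{-2n}$.

### 6.2. The key ingredients

The first lemma compares the whole problem with its last stage. Forming $Y=e^{A/4}$ from $e^{A/8}$ involves cancellation by a factor $M^m$, and $Y\mapsto Y^4$ has relative condition number $\gtrsim M^{2m}$. These two factors account for the exponent $3m$.

**Lemma 6.2.** *There is an $r>0$ such that the following holds for large $M$. If $\Delta:=\|A-A_M\|\le rM^{-m}$, then*

1. *the spectral radius of $A$ is $O(1)$, and all entries of $A$ have modulus $\asymp M$;*
2. *all entries of $e^{tA}$ have modulus $\asymp M^m$ for $t\in\{\frac18,\frac14,\frac12,1\}$;*
3. *the derivative $\mathcal D$ of $Y\mapsto Y^4$ at $e^{A/4}$ satisfies $\|\mathcal D(\mathbf e_1\mathbf e_2^T)\|\gtrsim M^{2m}$;*
4. *$\|L_A\|\lesssim M^m+M^{3m}\Delta$ and $\kappa(A)=M+O(1+M^{2m+1}\Delta)$.*

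*Proof.* We have $(QV)^{-1}A(QV)=B+F$ with $\|F\|\le M^m\Delta\le r$. Together with $A=MQJQ^T+O(1)$, this gives (1).

For $0\le t\le1$ we have $\|e^{t(B+F)}-e^{tB}\|\lesssim\|F\|$, and so $\|e^{tA}-e^{tA_M}\|\lesssim M^{2m}\Delta$. By (3.1),
$$e^{tA}=M^m\big(\gamma(t)N+O(M^{-1}+M^m\Delta)\big).\tag{6.3}$$
For small $r$, this proves (2).

With $Y=e^{A/4}$ and $E=\mathbf e_1\mathbf e_2^T$, equation (6.3) gives
$$\mathcal D(E)=Y^3E+Y^2EY+YEY^2+EY^3=M^{2m}\big(2\gamma(\tfrac12)\gamma(\tfrac14)\,NEN+O(M^{-1}+r)\big).$$
Since $NEN\ne0$, we obtain (3) for small $r$.

Finally, the integral in (1.1) yields $\|L_A-L_{A_M}\|\lesssim M^{3m}\Delta$. Combining this with (3.2) and (6.3) proves (4). ∎

In particular, $\kappa(A)=M+O(1)$ and $\|L_A\|\lesssim M^m$ on $\mathcal O'_M$. The next lemma turns the error of step S2 into a small backward error.

**Lemma 6.3.** *Let $M$ be large, let $\|A-A_M\|\le rM^{-m}$, and let $u$ be below a constant depending on $n$ and $K$. Then $\widehat X_0=e^{A'/2^s}$, where $A'=2^s\log\widehat X_0$ is real and $\|A'-A\|\lesssim Mu$.*

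*Proof.* By S1 and Lemma 6.2(1), $A/2^s$ lies in the compact set of real matrices with norm at most $K$ and spectral radius at most $1$. The principal logarithm inverts the exponential on this set. It is real and Lipschitz on a fixed neighborhood of the image. Now use S2 and $2^s\asymp M$. ∎

The last ingredient shows that one rounding error is enough. It holds for any number $s\ge3$ of squarings.

**Lemma 6.4.** *Let $M$ be large, $s\ge3$, and $\widehat X_0=e^{A'/2^s}$ with $\|A'-A_M\|\le rM^{-m}$. For every matrix $Z$, the standard model admits rounding errors in S3 for which $\|\widehat X_s-Z\|\gtrsim M^{4m}u$.*

*Proof.* Let all roundings be exact except one. When $\widehat X_{s-3}=e^{A'/8}=(x_{ij})$ is squared, let one rounded product $x_{1j}x_{j2}$ carry the relative error $\delta$. Then
$$\varphi(\delta):=\widehat X_s-Z=\big(e^{A'/4}+\delta\,x_{1j}x_{j2}\,\mathbf e_1\mathbf e_2^T\big)^4-Z.$$
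By Lemma 6.2(2) and (3), $\|\varphi'(0)\|\gtrsim M^{4m}$. Since $\varphi$ is a polynomial of degree at most four,
$$6u\,\varphi'(0)=8\varphi(u/2)-8\varphi(-u/2)-\varphi(u)+\varphi(-u).$$
So $\|\varphi(\delta)\|\ge u\|\varphi'(0)\|/3$ for one of these four values of $\delta$. ∎

### 6.3. Proof of Theorem 6.1

The assertions about the spectral radius, the norm and the condition number follow from Theorem 1.2 and Lemma 6.2.

*Part (1).* We prove $\operatorname{err}(A)\gtrsim M^{3m}u$ for every $A$ with $\|A-A_M\|\le rM^{-m}/2$. If $u\le cM^{-n}$ with $c$ small, Lemma 6.3 gives $\|A'-A_M\|\le rM^{-m}$. Apply Lemma 6.4 with $Z=e^A$ and divide by $\|e^A\|\asymp M^m$.

*Part (2).* Step S1 permits only $O(1)$ values of $s$ on $\mathcal O_M$, and we count the exceptional inputs separately for each of them. Fix $M$ and $s$, and put
$$\mathcal X=\{e^{A/2^s}:A\in\mathcal O'_M\},\qquad\nu=\frac{\operatorname{vol}(\mathcal O_M)}{(Mu)^{n^2}}.$$
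By Lemma 6.2(1), the floating-point matrices in $\mathcal O_M$ have spacing $\asymp Mu$ in every entry. For small $u$ there are thus $\asymp\nu$ of them.

The map $A\mapsto e^{A/2^s}$ is a diffeomorphism on $\mathcal O'_M$, and its derivative has norm $\lesssim1/M$. Hence $\mathcal X$ is open and $\operatorname{vol}(\mathcal X)\lesssim\nu u^{n^2}$. Every matrix in $\mathcal X$ equals $Qe^{2^jJ}Q^T+O(1/M)$, where $2^j=M/2^s$ lies in a finite set depending only on $K$. By (6.2), all its entries have modulus $\asymp1$.

Let $\beta>0$. Call a floating-point matrix $\widehat X_0$ *lucky* if step S3, started from it, gives
$$\big\|\widehat X_s-\widehat X_0^{\,2^s}\big\|\le\beta M^{4m}u.$$
Let $X$ be uniform on $\mathcal X$. By Lemma 6.2, Proposition 4.1 applies with $k=s-3$ and $a,b\gtrsim M^{2m}$. For small $u$, the probability that $\operatorname{fl}(X)$ is lucky is therefore $\lesssim\beta$.

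Suppose S2 produces $\widehat X_0$ from an input in $\mathcal O_M$. Then $\widehat X_0$ is within $Ku$ of a compact subset of $\mathcal X$ that does not depend on $u$. For small $u$, the set of real matrices that round to $\widehat X_0$ is thus contained in $\mathcal X$. It has volume $\asymp u^{n^2}$. It follows that S2 can produce only $\lesssim\beta\nu$ lucky matrices.

By Lemma 6.3, all inputs that lead to a given $\widehat X_0$ are within $O(Mu)$ of $2^s\log\widehat X_0$, so there are $O(1)$ of them. Summing over $s$, the fraction of inputs that lead to a lucky matrix is $\lesssim\beta$. Choose $\beta=\beta(n,K,\eta)$ so that this fraction is at most $\eta$.

For every other input $A$, we have $\widehat X_0^{\,2^s}=e^{A'}$ with $A'\in\mathcal O'_M$ when $u$ is small. By Lemmata 6.2(4) and 6.3,
$$\|\widehat X_s-e^A\|\ge\beta M^{4m}u-\|e^{A'}-e^A\|\ge\big(\beta M^{4m}-O(M^{m+1})\big)u.$$
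Since $4m>m+1$ and $\|e^A\|\asymp M^m$, inequality (6.1) follows for large $M$. The threshold $u_0$ is uniform over the algorithms, because for fixed $M$ there are finitely many choices of $s$ and of summation schemes. ∎

Part (1) is valid up to the point where all accuracy is lost.

**Corollary 6.5.** *For every sufficiently small $u$ there is a floating-point matrix $A$ with $\kappa(A)\lesssim u^{-1/(3n-3)}$ for which the standard model admits $\operatorname{err}(A)\ge1$.*

*Proof.* Take $A=\operatorname{fl}(A_M)$, where $M\asymp u^{-1/(3m)}$ is such that $M^{3m}u$ exceeds a large constant. Then $\|A-A_M\|\lesssim M^{1-3m}$, so $\kappa(A)\lesssim M$ by Lemma 6.2(4). Since $3m>n$, the proof of part (1) applies. ∎

This loss is not caused by nonlinear sensitivity of the exponential. By Lemma 6.2(4), a perturbation of this $A$ of size $O(u\|A\|)$ changes $e^A$ by a relative amount $O(Mu+M^{2n}u^2)$, which tends to zero.

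### 6.4. Two modifications that remain unstable

One may try to avoid the cancellation by accumulating inner products exactly.

**Proposition 6.6.** *If every entry of every square in S3 is computed exactly and rounded once, Theorem 6.1 holds with the exponent $2(n-1)$ in place of $3(n-1)$.*

*Proof.* In Lemma 6.4, put the error $\delta$ on the entry $(e^{A'/4})_{12}$, which has modulus $\asymp M^m$. This gives the lower bound $M^{3m}u$.

In Section 4.2, the $(1,2)$ entry of $\Gamma_k(U_k)$ is now the error made in rounding a sum of coordinates that occur in no other entry. It is uniform on an interval of length $h>|(X_{k+1})_{12}|$ and independent of $X$ and of the other errors. So Proposition 4.1 holds when $a$ is a lower bound for $|(X_{k+1})_{12}|$.

Section 6.3 now applies with $M^{3m}$ in place of $M^{4m}$, because $3m>m+1$. ∎

One may also reduce $A$ to real Schur form first and overwrite the diagonal blocks of every $\widehat X_k$ using explicit formulas [1, 2]. The cancellation can be built into a matrix that is already in Schur form.

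**Proposition 6.7.** *Let $n\ge2$. There are $4n\times4n$ matrices $\widetilde A_M$ in real Schur form with $\kappa(\widetilde A_M)\asymp\|\widetilde A_M\|\asymp M$ and the following property. Suppose that S2 preserves the block triangular pattern and that S3 rounds all products. Then for large $M$ and $u\le cM^{-n}$, the standard model admits*
$$\operatorname{err}(\widetilde A_M)\gtrsim M^{3(n-1)}u,$$
*even if the diagonal blocks of $\widehat X_0,\dots,\widehat X_s$ are overwritten by their exact values.*

*Proof.* Put
$$S=I+\sum_{a=1}^3\mathbf e_{an}\mathbf e_{an+1}^T,\qquad\widetilde A_M=S(I_4\otimes T_M)S^{-1}.$$
This matrix is block upper triangular, with the diagonal blocks of $T_M$ repeated four times. It is similar to $I_4\otimes B$ by a matrix of condition number $\lesssim M^m$. So Lemma 6.3 and (6.3) hold near it, with $N$ replaced by
$$\widetilde N=\sum_{a=1}^4(\mathbf e_{(a-1)n+1}+\mathbf e_{(a-1)n})(\mathbf e_{an}-\mathbf e_{an+1})^T,\qquad\mathbf e_0=\mathbf e_{4n+1}=0.$$
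Since $p(\widetilde A_M)=0$, Lemma 3.2 gives $\kappa(\widetilde A_M)\asymp M$. We have
$$\widetilde N_{n,2n}=\widetilde N_{2n,3n}=1,\qquad\widetilde N\mathbf e_n\mathbf e_{3n}^T\widetilde N=\mathbf e_1\mathbf e_{4n}^T\ne0.$$
The proofs of Lemmata 6.2(3) and 6.4 therefore apply to the product $x_{n,2n}x_{2n,3n}$ in the entry $(n,3n)$.

Overwriting the diagonal blocks of $\widehat X_0$ preserves S2, with a larger $K$. The single rounding error lies above the diagonal blocks. These blocks thus stay exact, and the later overwriting changes nothing. ∎

## 7. Optimality of the exponent

Theorem 1.2 shows that the integral in (1.1) can cancel. The next lemma limits the amount of cancellation. It is proved in the appendix, and $T_M$ attains it up to a constant.

**Lemma 7.1.** *Let $A$ have norm at least $1$ and spectral radius at most $R$, and put $w=\max_{|z|=R+1}\|(zI-A)^{-1}\|$. Then $w^3\lesssim\|A\|^{2m}\|L_A\|$.*

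*Proof of Theorem 1.3.* Suppose that numbers $\alpha$ and $w$ satisfy
$$|\alpha|\le\|A\|\lesssim w,\qquad\|e^{tA}\|\lesssim e^{\alpha t}(1+tw)\quad(0\le t\le1).\tag{7.1}$$
The derivative of $Y\mapsto Y^l$ at $e^{A/l}$ is a sum of $l$ maps $E\mapsto e^{aA}Ee^{bA}$ with $a+b=1-1/l$. Its norm is thus $\lesssim l\,e^{\alpha(1-1/l)}w^2$.

The error of S2 is propagated with $l=2^s$, and $|\alpha|/2^s\le K$. For $t=2^{-s},\dots,\frac12$, squaring the approximation of $e^{tA}$ creates a first-order error $\lesssim u\,e^{2\alpha t}(1+tw)^2$, which is propagated with $l=1/(2t)$. Up to $O(u^2)$, we obtain
$$\|\widehat X-e^A\|\lesssim u\,e^\alpha w^2\Big(2^s+\sum_t\frac{(1+tw)^2}t\Big)\lesssim u\,e^\alpha w^2(2^s+w^2)\lesssim u\,e^\alpha w^4.$$

By (2.2), condition (7.1) holds when $\alpha$ is the largest real part of an eigenvalue and $w=\|A\|^m$. Since $e^\alpha\le\|e^A\|$, this proves the first bound.

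For the second bound, take $\alpha=0$ and $w$ as in Lemma 7.1. Cauchy's formula on $|z|=R+1$, applied to $z$ and to $e^{tz}-1$, gives (7.1). Cramer's rule gives $w\lesssim\|A\|^m$. By Lemma 7.1,
$$w^4\lesssim\|A\|^{3m}\|L_A\|=\|A\|^{3n-4}\kappa(A)\,\|e^A\|.\qquad∎$$

## 8. Conclusions

Scaling and squaring is forward unstable in every dimension $n\ge2$. Its error can exceed $\kappa u$ by a factor of order $\kappa^{3n-4}$, so compensating by higher precision takes a number of extra digits proportional to $n\log\kappa$. A better approximant cannot help, because the fault lies in the reduction itself. The exponential can be perfectly conditioned at $A$ while the passage from $e^{A/4}$ to $e^A$ is very ill conditioned.

These are results about specially constructed open sets, and they do not contradict the good record of the method on ordinary inputs. We have not estimated how the constants depend on $n$, nor the threshold $u_0$ in Theorem 6.1(2). It remains open whether the exponent $3(n-1)$ is optimal without a bound on the spectral radius. The matrices $A_M$ should be useful tests for any method proposed as a stable replacement.

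## Appendix A. Proof of the lemmata

### A.1. Proof of Lemma 3.1

We place the roots far apart, where the interpolation conditions decouple.

*The limiting configuration.* Let $P_0=z^2+1$ for even $n$ and $P_0=z^3+z$ for odd $n$. With $\ell=\lfloor n/2\rfloor-1$ and an integer $H\ge2$, put
$$P(z)=P_0(z)\prod_{k=1}^{\ell}(z^2+k^2H^2).$$
Its roots are $iy_1,\dots,iy_n$, where the $y_j$ are distinct integers placed symmetrically about $0$. The product over $k$ is positive at the roots of $P_0$. Moreover, $P_0'(i)=2i$ for even $n$, while $P_0'(0)=1$ and $P_0'(i)=-2$ for odd $n$.

We can therefore choose logarithms $\zeta_j^0$ of $P'(iy_j)$ such that conjugate roots have conjugate logarithms. At the root $i$ we take the imaginary part $\pi/2$ for even $n$ and $3\pi$ for odd $n$. Define the real function
$$\gamma_0(t)=\sum_je^{(t-1)\zeta_j^0}.$$

As $H\to\infty$, the product over $k$ is asymptotic to $\Pi=(\ell!)^2H^{2\ell}$ at the roots of $P_0$. At the other roots, $|P'|$ grows like $H^{n-1}$, and $n-1>2\ell$. Hence, for $t<1$,
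$$\Pi^{1-t}\gamma_0(t)\longrightarrow\begin{cases}2^t\sin(\pi t/2),&n\text{ even},\\1-2^t\cos(3\pi t),&n\text{ odd}.\end{cases}$$
Both limits are positive for $t\in\{\frac18,\frac14,\frac12\}$. Fix $H$ so that $\gamma_0$ is positive at these three points.

*The deformation.* For $\varepsilon\in\mathbb R$ and $\zeta\in\mathbb C^n$, put $\mu_j=iy_j+\varepsilon\zeta_j$ and $P_\mu(z)=\prod_j(z-\mu_j)$. Consider the equations
$$\sum_{k=1}^n\varepsilon^{k-1}P_\mu^{(k)}(\mu_j)-e^{\zeta_j}=0,\qquad j=1,\dots,n.\tag{A.1}$$
At $\varepsilon=0$ they are solved by $\zeta^0$, and the Jacobian with respect to $\zeta$ is the invertible matrix $-\operatorname{diag}(e^{\zeta_j^0})$. The implicit function theorem gives a locally unique solution $\zeta(\varepsilon)$, which tends to $\zeta^0$ as $\varepsilon\to0$. By uniqueness, it has the same conjugation symmetry as $\zeta^0$.

Take $\varepsilon>0$ small with $1/\varepsilon\in16\pi\mathbb N$, and set
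$$\lambda_j=\mu_j/\varepsilon,\qquad p(z)=\prod_j(z-\lambda_j),\qquad f=\varepsilon^{n-1}\big(p+p'+\dots+p^{(n)}\big).$$
These polynomials are real, and the $\lambda_j$ are distinct. We have $p^{(k)}(\lambda_j)=\varepsilon^{k-n}P_\mu^{(k)}(\mu_j)$, and $e^{t\lambda_j}=e^{t\zeta_j}$ for $t\in\frac18\mathbb Z$. So (A.1) says that $f(\lambda_j)=e^{\lambda_j}$. Since $f-f'=\varepsilon^{n-1}p$, assertion (1) follows.

By Lagrange interpolation, $\gamma(1)=\sum_jf'(\lambda_j)/p'(\lambda_j)$ is the leading coefficient $n\varepsilon^{n-1}>0$ of $f'$. This is (3). Finally, for $t\in\{\frac18,\frac14,\frac12\}$,
$$\varepsilon^{1-n}\gamma(t)=\sum_j\frac{e^{t\zeta_j}}{P_\mu'(\mu_j)}\longrightarrow\gamma_0(t)>0$$
as $\varepsilon\to0$ through the allowed values. This proves (2). ∎

### A.2. Proof of Lemma 4.2

We first treat the exact phases $\theta_{-1}=\rho_{-1}$ and $\theta_k=\pi(X_k)/u\bmod\Lambda$.

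A nontrivial character of the product torus takes the value $\exp(2\pi i\,\Phi(X)/(\Lambda u))$ at these phases, where
$$\Phi(X)=\Phi_{-1}(X)+\sum_{k=0}^{s-1}\Phi_k\big(X^{2^k}\big).$$
Here $\Phi_{-1}$ is a linear form and the other $\Phi_k$ are quadratic forms. They are not all zero, because $\pi$ lists distinct monomials. The summands are homogeneous of the distinct degrees $1,2,4,\dots,2^s$. A summand vanishes identically only if its form does, since $X\mapsto X^{2^k}$ is a local diffeomorphism at $I$. So $\Phi$ is a nonconstant polynomial.

The gradient of $\Phi$ is therefore nonzero almost everywhere, and $\Phi$ maps absolutely continuous measures to absolutely continuous measures. By the Riemann–Lebesgue lemma,
$$\mathrm E\big[\psi(X)\,e^{2\pi i\Phi(X)/(\Lambda u)}\big]\to0$$
for every continuous $\psi$ on the cube. By the Stone–Weierstrass theorem, $(X,\theta_{-1},\dots,\theta_{s-1})$ has the limit stated in the lemma.

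We now replace $\theta_k$ by $\rho_k$, for $k=0,\dots,s-1$ in turn. By (4.1),
$$\widehat X_k=X_k+u\,\Xi_k+O(u^2)$$
uniformly on the cube. Here $\Xi_k$ is linear in $\Gamma_{-1}(\rho_{-1}),\dots,\Gamma_{k-1}(\rho_{k-1})$, with coefficients that are polynomials in $X$. Applying $\pi$ and dividing by $u$ gives
$$\rho_k=\theta_k+F_k(X,\rho_{-1},\dots,\rho_{k-1})+O(u),$$
where $F_k$ is independent of $u$ and continuous almost everywhere.

Suppose that $(X,\rho_{-1},\dots,\rho_{k-1},\theta_k,\dots,\theta_{s-1})$ has the stated limit. Adding a function of the other components to a uniform component that is independent of them does not change the joint law. The term $O(u)$ does not affect convergence in distribution. By the mapping theorem [6], the vector with $\rho_k$ in place of $\theta_k$ has the same limit. ∎

### A.3. Proof of Lemma 7.1

For a polynomial $g$, let $|g|_*$ be its maximum modulus on $|z|=R+1$. Write $G(z)=(zI-A)^{-1}$, and let $\chi$ be the characteristic polynomial of $A$. Choose complex unit vectors $\mathbf x,\mathbf y$ such that $|\mathbf x^*G(z)\mathbf y|$ attains the value $w$ on this circle. Then
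$$\mathbf x^*G(z)\mathbf y=q(z)/\chi(z),\qquad\deg q<n,\qquad|q|_*\ge w.$$

Let $g$ be the Hermite interpolant of $e^zq^2$ at the roots of $\chi^2$, so that $\deg g<2n$. Then $q^2$ is the Hermite interpolant of $e^{-z}g$ at the same nodes. By Hermite's integral formula, interpolation is uniformly bounded for nodes in $|z|\le R$. Hence $|g|_*\gtrsim|q|_*^2$.

Consider the polynomial
$$W=(g-g')q+2gq'.$$
This expression is bilinear in $(g,q)$. It is nonzero whenever both arguments are nonzero, since it has the leading term of $gq$. By compactness of the unit spheres,
$$|W|_*\gtrsim|g|_*|q|_*\gtrsim w^3.\tag{A.2}$$
The expression for $W$ vanishes if $g$ is replaced by $e^zq^2$. Since $g-e^zq^2$ is $\chi^2$ times an entire function, $\chi$ divides $W$.

We now bound $W$ from above. Let $\sigma=\max\{\|A\|,R+1\}\asymp\|A\|$, and let $|z|=2\sigma$. Then $\|G(z)\|\le1/\sigma$ and $|\chi(z)|\asymp\sigma^n$, so $|q(z)|\lesssim\sigma^{n-1}$. With $E=\mathbf y\mathbf x^*$, Cauchy's formula, (2.1) and the product rule give
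$$\frac{g(z)}{\chi(z)^2}=\frac1{2\pi i}\oint_{|\xi|=R+1}\frac{e^\xi}{z-\xi}\,\mathbf x^*G(\xi)EG(\xi)\mathbf y\,d\xi=\mathbf x^*\big(L_A(E)G(z)+e^AG(z)EG(z)\big)\mathbf y.$$
We have $\|e^A\|\le\|L_A\|$, and extending $L_A$ to complex matrices at most doubles its norm. Therefore $|g(z)|\lesssim\|L_A\|\sigma^{2n-1}$.

By Bernstein's inequality, $g'$ and $q'$ obey the same bounds as $g$ and $q$ on $|z|=2\sigma$. Thus $|W/\chi|\lesssim\|L_A\|\sigma^{2n-2}$ on this circle. Since $W/\chi$ is a polynomial, the bound also holds inside it. As $|\chi|_*\lesssim1$, we conclude that $|W|_*\lesssim\|L_A\|\,\|A\|^{2m}$. Together with (A.2), this proves the lemma. ∎
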